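\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Hedging derivative portfolios with a few trades on each date}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hurd found the trade that minimizes the variance of a hedged derivative portfolio over the next period. We study the variance accumulated over all $n$ periods when the number of instruments traded on each date is capped. Repeating the one-period optimum can lose a factor of order $n$, even against a manager who never trades. We give a rule which trades $O(k\log n)$ instruments on each date and whose excess risk is within a universal constant of the best strategy with $k$ trades per date, chosen in hindsight. This holds for every path of the ideal hedge and every risk matrix, provided the matrix varies by a bounded factor. Idiosyncratic pricing errors allow the cap to be made independent of the horizon. We prove that the logarithm is necessary, and determine up to constants in the exponent what a smaller cap costs.
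\end{abstract}

\section{Introduction}

A manager who hedges a long-dated claim with listed options can seldom adjust every position every day. The ideal hedge moves in all instruments at once, and only a few can be traded. Correcting today's largest error may mean leaving older errors in place for a long time. And since the pricing formula is continually recalibrated, there is little reason to trust any model of how the ideal hedge will move.

We work in the market of Hurd \cite{Hur01}, whose main result gives the portfolio, and the single or multiple trade, with least variance over the next period. That result does not control the risk accumulated when such trades are repeated. Our setting is as follows:
\begin{enumerate}
\item the manager is short one claim and hedges it with $M$ instruments on $n$ fixed dates;
\item the interest rate is zero, and risk is measured by variance;
\item on each date the manager learns the current risk matrix and the current ideal hedge;
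\item the only friction is a cap on the number of instruments traded on any one date.
\end{enumerate}
We ask two questions.
\begin{enumerate}
\item[Q1] How far can repeated one-period optimal trades fall short of the best sequence of trades?
\item[Q2] How large a cap does the manager need in order to match, within a constant factor, a competitor who makes $k$ trades per date and knows the future?
\end{enumerate}

The answer to Q1 is a factor of at least $(n-1)/4$ in a large market, whatever the cap. Our main theorem answers Q2: a cap of $O(k\log\tau)$ suffices, where $\tau\le n$ is defined in Section 2.3. If idiosyncratic errors make up at least a share $\eta$ of each option's variance, the cap is $O(k\log(M/\eta))$ for every horizon. The constant factor depends only on how much the risk matrix changes over $O(\tau)$ dates. It does not depend on the matrix itself, on $M$, $n$ or $k$, or on the path of the ideal hedge. Conversely, a cap of order $k\log\min(n,M/k)$ is necessary.

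The rule has three ingredients:
\begin{enumerate}
\item on each of a geometric sequence of time scales, the manager refits the recent past with $k$ trades per date and corrects the fit made at the previous scale;
\item each correction is deliberately overdone for a while, which makes the errors of different scales almost orthogonal;
\item corrections are executed a few instruments at a time, in an order which keeps the half-finished trade well hedged.
\end{enumerate}

The closest work in finance is sparse variance-optimal hedging \cite{DHK20,DKO26}, where one small basket of options is chosen and then held. Asymptotically optimal rebalancing times are known when all instruments trade together \cite{GL14,AMS15}. In online optimization, optimal competitive ratios are known for Euclidean movement costs, where they grow with the condition number of the loss \cite{HYJZ26}, and additive regret bounds are known when each change carries a fixed charge \cite{MI26}. Tracking with few updates is studied in \cite{YZ09,BS10}, and our lower bound uses geometrically separated scales in the spirit of that work. None of these papers treats a cap on the coordinates changed per date, and we know of no earlier competitive guarantee for that problem.

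Several of our tools are classical. Comparison with a more tightly constrained clairvoyant goes back to \cite{ST85}. Rebuilding at geometric scales, and spreading the work over time, come from dynamic data structures \cite{BS80,OL81}. The timetable is rate-monotonic scheduling \cite{LL73}. The orthogonality estimates are of standard wavelet type \cite{Dau92}; see \cite{BW19} for another online use of wavelets. We prove the forms that we need.

\section{The model}

\subsection{One-period risk}

Instrument $1$ is the stock, and instruments $2,\dots,M$ are options which do not expire before the horizon. As in \cite{Hur01}, the gains of the instruments and of the claim over each period are taken to have conditional mean zero. Let $R_t$ be the conditional covariance matrix of the instruments' gains over the period after date $t$. We assume it is positive definite (see Section 4.1) and write $|x|_t^2=x^\top R_tx$.

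Portfolios are measured from the initial holding. Let $y_t$ be the portfolio of least variance and $v_t$ that variance. Completing the square shows that a portfolio $\pi$ has variance
\[
v_t+|y_t-\pi|_t^2 .
\]
Call a vector \emph{$m$-sparse} if it has at most $m$ nonzero entries. The optimal $m$-fold trade of \cite{Hur01} minimizes $|y_t-\pi_{t-1}-d|_t$ over $m$-sparse $d$.

\subsection{Strategies and the benchmark}

A \emph{path} is an arbitrary sequence $(R_t,y_t)_{1\le t\le n}$. An \emph{$m$-trade strategy} is a sequence $\pi_0=0,\pi_1,\dots,\pi_n$ in which every $\pi_t-\pi_{t-1}$ is $m$-sparse. A strategy is \emph{online} if $\pi_t$ depends only on the path up to date $t$. Its excess risk is
\[
L(\pi)=\sum_{t=1}^n|y_t-\pi_t|_t^2 .
\]
Fix $1\le k\le M$. The benchmark $L_k^*$ is the minimum of $L$ over all $k$-trade strategies, with the whole path known in advance.

Gains in different periods are uncorrelated. The terminal hedging error of an adapted strategy therefore has variance
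\begin{equation}\label{var}
V_0+E\,L(\pi),
\end{equation}
where $V_0$ is the variance under unrestricted trading. A pathwise bound $L(\pi)\le\rho L_k^*$ thus also compares $\pi$ with the optimal adapted $k$-trade strategy in any stochastic model.

\subsection{Conditioning and changing market conditions}

For a set $S$ of instruments, let $x_S$ agree with $x$ on $S$ and vanish elsewhere.
\begin{enumerate}
\item[{\bf B1}] The manager knows a number $K\in[1,\infty]$ with $|x_S|_t^2\le K|x|_t^2$ for all $t$, $S$ and $x\ne0$.
\end{enumerate}
The value $K=\infty$ is always allowed. Put
\[
\tau=\min\{n,\lceil KM/k\rceil\}.
\]
The rule has one further parameter, an integer $b\ge2$. The main case is $b=2$.
\begin{enumerate}
\item[{\bf B2}] $|x|_s^2\le\kappa|x|_t^2$ for all $x$ whenever $|s-t|\le6b\tau$.
\end{enumerate}
Every path satisfies {\bf B2} for some $\kappa\ge1$, and the manager need not know it. Nothing is assumed about $y_t$. Below, $C$ denotes a universal constant which may change from line to line.

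\section{Trading over many periods}

Put
\[
J=1+\lfloor\log_b\tau\rfloor,\qquad \ell_j=b^j,
\]
so that $\tau<\ell_J\le b\tau$. Set $y_t=0$ for $t\le0$ and $\Delta y_s=y_s-y_{s-1}$. All intervals are intervals of integers.

\subsection{Refitting the past}

For a level $j\ge0$ and an integer $i$, define a centre, a hat function and a window by
\[
c_{j,i}=(i-1)\ell_j+1,\qquad
w_{j,i}(s)=\Bigl(1-\frac{|s-c_{j,i}|}{\ell_j}\Bigr)^+,\qquad
I_{j,i}=\bigl((i-2)\ell_j,\,i\ell_j\bigr].
\]
The hat vanishes outside its window, and at most two hats of one level are nonzero at any $s$. For $j\ge1$ let $p_{j,i}^h=w_{j,i}(c_{j-1,h})$. This is nonzero only if
\begin{equation}\label{child}
(i-2)b+2\le h\le ib .
\end{equation}
Linear interpolation gives
\begin{equation}\label{hat}
w_{j,i}=\sum_hp_{j,i}^h\,w_{j-1,h},\qquad
\sum_ip_{j,i}^h=1,\qquad
\sum_ip_{j,i}^h\,c_{j,i}=c_{j-1,h}.
\end{equation}

Let $a=(j,i)$ with $0\le j<J$ and $i\ge1$. On date $i\ell_j$ the manager makes the \emph{fit} $a$. It is a family of $k$-sparse vectors $d_a(s)$, which vanish unless $s\ge1$ and $w_a(s)>0$. Its running error and final error are
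\[
F_a(u)=\sum_{s\le u}\bigl(w_a(s)\Delta y_s-d_a(s)\bigr),\qquad r_a=F_a(i\ell_j).
\]
The fit is chosen to minimize
\begin{equation}\label{fit}
E_a=\ell_j|r_a|^2+\frac1J\sum_{u\in I_a}|F_a(u)|^2
\end{equation}
in the norm of date $i\ell_j$. For each choice of supports this is a strictly convex quadratic problem, so a minimizer exists. Ties are broken in a fixed order. Note that $F_a(u)=0$ before $I_a$ and $F_a(u)=r_a$ after it.

At the top level $j=J$ we drop sparsity and take $d_a(s)=w_a(s)\Delta y_s$, so that $F_a=0$ and $r_a=0$. For $i\le0$ we take $d_a$, $F_a$ and $r_a$ to be zero.

For $1\le j\le J$, the \emph{correction} from level $j-1$ to level $j$ is
\[
D_{j,i}(s)=d_{j,i}(s)-\sum_hp_{j,i}^h\,d_{j-1,h}(s),\qquad
\bar D_{j,i}=\sum_sD_{j,i}(s).
\]
It is supported in $I_{j,i}$ and known on date $i\ell_j$. By (\ref{hat}) the terms in $\Delta y$ cancel from its partial sums:
\begin{equation}\label{cancel}
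\sum_{s\le u}D_{j,i}(s)=-F_{j,i}(u)+\sum_hp_{j,i}^h\,F_{j-1,h}(u).
\end{equation}
Thus a correction, and each initial portion of it, involves only fitting errors, however large the moves of $y$ have been.

The correction becomes available $\ell_j-1$ dates after the centre of its hat. We make up for this delay by overdoing it. Let $\gamma_j=1-1/\ell_j$ and
\[
\chi_{j,i}(t)=
\begin{cases}
0,&t<i\ell_j,\\
1+\gamma_j,&i\ell_j\le t<(i+1)\ell_j,\\
1,&t\ge(i+1)\ell_j .
\end{cases}
\]
The \emph{planned} portfolio is
\begin{equation}\label{plan}
\tilde\pi_t=\sum_{1\le i\le t}d_{0,i}(i)+\sum_{j=1}^J\sum_{i\ge1}\chi_{j,i}(t)\,\bar D_{j,i}.
\end{equation}

\subsection{Executing the corrections}

The plan may call for very many trades on a single date. On date $i\ell_j$, level $j\ge1$ issues the \emph{order}
\[
G_{j,i}=\sum_{(i-3)\ell_j<s\le i\ell_j}G_{j,i}(s),\qquad
G_{j,i}(s)=(1+\gamma_j)D_{j,i}(s)-\gamma_jD_{j,i-1}(s).
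\]
We call the $3\ell_j$ summands its \emph{tickets}, counting those which are zero. A ticket involves at most two vectors $d_a(s)$ of level $j$ and two of level $j-1$. It is therefore $4k$-sparse when $j<J$.

On date $t$, after making the fits and issuing the orders that are due, the manager
\begin{enumerate}
\item trades $d_{0,t}(t)$;
\item executes $9J$ tickets from the orders of levels $1,\dots,J-1$, or all of them if fewer remain, serving the lowest level first;
\item executes the next $k$ coordinates of the order of level $J$, if one is outstanding.
\end{enumerate}
At most $(36J+2)k\le38Jk$ instruments are traded. The number of tickets of each order executed by each date does not depend on the path. We regard this timetable as defined for all $t\ge1$.

Put
\[
\lambda_j=\lfloor\ell_j/J\rfloor,\qquad
A_j=\{t:\ t\bmod\ell_j<\lambda_j\},\qquad
N_j(t)=\#\{1\le h\le j:\ t\in A_h\}.
\]
The function $N_j$ has period $\ell_j$.

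\begin{lemma}\label{time}
Let $1\le j<J$. An order of level $j$ is completed within $\lceil\ell_j/J\rceil$ dates, counting its date of issue. In particular it can be outstanding at the close of date $t$ only if $t\in A_j$. Moreover
\[
\sum_{0\le t<\lambda_j}N_j(t)^2\le18\lambda_j .
\]
\end{lemma}

\begin{proof}
We use induction on the date of issue $t_0$, which is a multiple of $\ell_j$. Earlier orders of level $h\le j$ were issued by date $t_0-\ell_h$, so they are complete before $t_0$. Let $x=\lceil\ell_j/J\rceil$. During $[t_0,t_0+x)$ the levels $1,\dots,j$ issue at most
\[
\sum_{h=1}^j3\ell_h\lceil x/\ell_h\rceil\le3Jx+6\ell_j\le9Jx
\]
tickets. If our order were unfinished after these $x$ dates, $9Jx$ of these tickets would have been executed and at least one would remain. This is impossible. Since $x-1\le\lambda_j$, the order is outstanding only at dates in $A_j$.

For the last claim, $A_h$ consists of runs of length $\lambda_h$, one starting at each multiple of $\ell_h$. At most $\lambda_j/\ell_h+1$ of them meet $[0,\lambda_j)$. For $h\le j$ we have $\lambda_h\le\ell_h/J$ and $\lambda_h\le b^{h-j}\lambda_j$. Hence
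\begin{equation}\label{runs}
\sum_{h=1}^j\lambda_h\Bigl(\frac{\lambda_j}{\ell_h}+1\Bigr)\le3\lambda_j .
\end{equation}
This gives $\sum_{0\le t<\lambda_j}N_j(t)\le3\lambda_j$. The same bound at level $h$ shows that $N_h$ sums to at most $3\lambda_h$ over each run of $A_h$. Finally,
\[
N_j(t)^2\le2\sum_{h=1}^j\mathbf 1_{A_h}(t)N_h(t),
\]
because the nonzero terms on the right are $1,2,\dots,N_j(t)$. Summing over $t$ and using (\ref{runs}) again gives $18\lambda_j$.
\end{proof}

An order of level $J$ is issued only if $\tau<n$. In that case $\ell_J>KM/k$, so it too is complete before the next one arrives. Each level therefore has at most one outstanding order. Let $U_j(t)$ be its unexecuted part at the close of date $t$, or zero if there is none. The actual portfolio is
\begin{equation}\label{actual}
\pi_t=\tilde\pi_t-\sum_{j=1}^JU_j(t).
\end{equation}

One choice remains. The tickets of an order of level $j<J$ are executed in \emph{cyclic} order of $s$. The starting ticket is chosen on the date of issue to minimize
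\begin{equation}\label{start}
\sum_tN_j(t)^2|U_j(t)|^2
\end{equation}
in the norm of that date, the sum being over the dates on which this order is outstanding. The timetable is known in advance, so the rule is online.

\subsection{The risk of the rule}

\begin{theorem}\label{main}
The rule above is a deterministic online $38Jk$-trade strategy, where $J=1+\lfloor\log_b\tau\rfloor$. On every path satisfying {\bf B1} and {\bf B2},
\[
L(\pi)\le C\,\kappa^6\,b^4\,L_k^* .
\]
\end{theorem}

We first prove two estimates. They hold for any fixed Euclidean norm $|\cdot|$, and we write $\|f\|^2=\sum_t|f_t|^2$.

\begin{lemma}\label{square}
Let $f$ be a finitely supported sequence of vectors, and let $\bar f_{j,i}$ be its mean on $((i-1)\ell_j,i\ell_j]$. Then
\[
\sum_{j\ge0}\sum_i\ell_j\,|\bar f_{j,i}-\bar f_{j,i-1}|^2\le47\,\|f\|^2 .
\]
The same holds for the means on the intervals $[i\ell_j,(i+1)\ell_j)$.
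\end{lemma}

\begin{proof}
Let $Q_j$ average over the intervals of level $j$. The sequences $f^h=(Q_h-Q_{h+1})f$, $h\ge0$, are orthogonal and sum to $f$ in $\ell^2$. We have $Q_jf^h=0$ for $h<j$ and $Q_jf^h=f^h$ for $h\ge j$. Since $f^h$ is constant on intervals of length $\ell_h$, its squared jumps sum to at most $4\|f^h\|^2/\ell_h$. By the triangle inequality,
\[
\Bigl(\sum_i\ell_j|\bar f_{j,i}-\bar f_{j,i-1}|^2\Bigr)^{1/2}
\le2\sum_{h\ge j}b^{(j-h)/2}\|f^h\| .
\]
Young's convolution inequality gives the constant $4/(1-2^{-1/2})^2<47$. The second family of intervals is the first shifted by one date.
\end{proof}

For $j\ge0$ and $i\ge1$ define
\[
\phi_{j,i}=\chi_{j,i}-\sum_hp_{j+1,h}^i\,\chi_{j+1,h}.
\]
By (\ref{child}), only indices $h\ge1$ occur.

\begin{lemma}\label{synth}
The function $\phi_{j,i}$ vanishes outside $[i\ell_j,\,i\ell_j+3\ell_{j+1})$. For any finite family of vectors $r_{j,i}$,
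\[
\Bigl\|\sum_{j,i}r_{j,i}\,\phi_{j,i}\Bigr\|^2\le Cb^4\sum_{j,i}\ell_j|r_{j,i}|^2 .
\]
\end{lemma}

\begin{proof}
If $p_{j+1,h}^i\ne0$, then (\ref{child}) gives $h\ell_{j+1}\ge i\ell_j$ and $(h+1)\ell_{j+1}<i\ell_j+3\ell_{j+1}$. Together with the second identity in (\ref{hat}), this proves the claim about the support. Also $|\phi_{j,i}|\le2$, and $\phi_{j,i}$ is constant on each interval $[l\ell_j,(l+1)\ell_j)$.

The choice of $\gamma_j$ gives $\sum_{t<T}\chi_{j,i}(t)=T-c_{j,i}$ for large $T$. The last two identities in (\ref{hat}) then imply
\[
\sum_t\phi_{j,i}(t)=0 .
\]
Let $f=\sum r_{j,i}\phi_{j,i}$, and let $g_{j,l}$ be its mean on $[l\ell_j,(l+1)\ell_j)$. Summation by parts gives
\[
\sum_t\phi_{j,i}(t)f_t=\ell_j\sum_{l=i}^{i+3b-1}\Phi_l\,(g_{j,l}-g_{j,l+1}),
\]
where the $\Phi_l$ are partial sums of the values of $\phi_{j,i}$ on these intervals, so that $|\Phi_l|\le6b$. Each $l$ occurs for at most $3b$ values of $i$. By Cauchy--Schwarz and Lemma \ref{square},
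\[
\sum_{j,i}\frac1{\ell_j}\Bigl|\sum_t\phi_{j,i}(t)f_t\Bigr|^2\le(6b)^2(3b)^2\cdot47\,\|f\|^2 .
\]
Now apply Cauchy--Schwarz to $\|f\|^2=\sum_{j,i}\langle r_{j,i},\sum_t\phi_{j,i}(t)f_t\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The cap was checked in Section 3.2. Let $z$ be any $k$-trade strategy, with $z_t=0$ for $t\le0$. Write $\Lambda=\ell_J$, fix an integer $e\ge0$ with $e\Lambda<n$, and put
\[
\Omega=(e\Lambda,(e+1)\Lambda]\cap[1,n],\qquad
\Omega'=((e-5)\Lambda,(e+1)\Lambda]\cap[1,n].
\]
Let $|\cdot|$ be the norm of the last date of $\Omega$. From now on (\ref{fit}) and (\ref{start}) are evaluated in this norm. By {\bf B2}, a choice made on a date in $\Omega'$ is optimal for it within a factor $\kappa^2$.

Let $\cA$ be the set of fits of levels below $J$ made during $((e-4)\Lambda,(e+1)\Lambda]\cap[1,n]$. Let $\nu=y-z$ on $\Omega'$ and $\nu=0$ elsewhere. Since $2\ell_j\le\Lambda$ for $j<J$, we have $\nu=y-z$ on $I_a$ for every $a\in\cA$.

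\medskip\noindent\emph{Step 1: the fits.}
For $a=(j,i)\in\cA$, the vectors $w_a(s)\Delta z_s$ form an admissible fit. By summation by parts its running error is
\[
F(u)=w_a(u)\nu_u+\sum_{s<u}\bigl(w_a(s)-w_a(s+1)\bigr)\nu_s,\qquad u\in I_a .
\]
The difference $w_a(s)-w_a(s+1)$ equals $-1/\ell_j$ on the first half of $I_a$, equals $1/\ell_j$ on the second half, and vanishes elsewhere. Hence
\[
F(i\ell_j)=\bar\nu_{j,i}-\bar\nu_{j,i-1},\qquad
|F(u)|\le|\nu_u|+\frac1{\ell_j}\sum_{s\in I_a}|\nu_s| .
\]
The second bound gives $\sum_{u\in I_a}|F(u)|^2\le10\sum_{s\in I_a}|\nu_s|^2$. Each date lies in two windows at each of the $J$ levels. With Lemma \ref{square} we obtain
\begin{equation}\label{step1}
\mathcal E:=\sum_{a\in\cA}E_a\le\kappa^2(47+20)\,\|\nu\|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the plan.}
We have $d_{0,i}(i)=\Delta y_i-r_{0,i}$. By (\ref{cancel}), $\bar D_{j,i}=-r_{j,i}+\sum_hp_{j,i}^hr_{j-1,h}$. Substitute these in (\ref{plan}) and use $\gamma_0=0$ and $r_{J,i}=0$. This gives the identity
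\[
y_t-\tilde\pi_t=\sum_{j=0}^{J-1}\sum_{i\ge1}r_{j,i}\,\phi_{j,i}(t).
\]
For $t\in\Omega$ only fits in $\cA$ contribute. Lemma \ref{synth} gives
\begin{equation}\label{step2}
\sum_{t\in\Omega}|y_t-\tilde\pi_t|^2\le Cb^4\,\mathcal E .
\end{equation}

\medskip\noindent\emph{Step 3: partial sums of an order.}
Consider an order $G=G_{j,i}$ which is outstanding on some date of $\Omega$. It was issued after date $(e-1)\Lambda$. Let $W=3\ell_j$, and let $P_u$ be the sum of its first $u$ tickets in increasing order of $s$. Thus $P_0=0$ and $P_W=G$. By (\ref{cancel}),
\[
P_u=\sum_{a\in\cB}\beta_a\,F_a\bigl((i-3)\ell_j+u\bigr),\qquad|\beta_a|\le2 .
\]
Here $\cB$ consists of the fits $(j,i)$, $(j,i-1)$ and $(j-1,h)$ for $(i-3)b+2\le h\le ib$, omitting those of level $J$ or of nonpositive index. We have $\cB\subset\cA$ and $\#\cB\le4b$. A given fit belongs to $\cB$ for at most five orders, two at its own level and three at the next.

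For $a\in\cB$ we have $\ell_j|r_a|^2\le bE_a$. The sum of $|F_a|^2$ over any $W$ dates is therefore at most $JE_a+W|r_a|^2\le4bJE_a$. By Cauchy--Schwarz,
\begin{equation}\label{step3}
\ell_j|G|^2+\frac1J\sum_{u=0}^{W}|P_u|^2\le80\,b^2\sum_{a\in\cB}E_a .
\end{equation}

\medskip\noindent\emph{Step 4: unexecuted orders.}
Let $j<J$. Suppose execution starts after ticket $o\in\{0,\dots,W-1\}$ and $q<W$ tickets have been executed. The unexecuted part is then
\[
\mathbf 1_{\{o+q<W\}}\,G+P_o-P_{(o+q)\bmod W}.
\]
The number $q$ is fixed by the timetable and does not depend on $o$. So on each date the squared norm of this part, averaged over $o$, is at most
\[
3|G|^2+\frac6W\sum_u|P_u|^2 .
\]
By Lemma \ref{time}, the weights in (\ref{start}) sum to at most $18\ell_j/J$. The best start is no worse than the average. Hence the chosen start gives (\ref{start}) a value at most $54\kappa^2$ times the left side of (\ref{step3}).

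On a fixed date $t$, the levels $j<J$ with $U_j(t)\ne0$ satisfy $t\in A_j$. They therefore have distinct positive integer values $N_j(t)$. Since $\sum_{N\ge1}N^{-2}<2$,
\[
\Bigl|\sum_{j=1}^{J-1}U_j(t)\Bigr|^2\le2\sum_{j=1}^{J-1}N_j(t)^2|U_j(t)|^2 .
\]

An order $G$ of level $J$ is outstanding at the close of fewer than $M/k$ dates, and its unexecuted part has the form $G_S$. By {\bf B1} it contributes at most $K(M/k)|G|^2\le\ell_J|G|^2$ to $\sum_t|U_J(t)|^2$. Summing (\ref{step3}) over the orders gives
\begin{equation}\label{step4}
\sum_{t\in\Omega}\Bigl|\sum_{j=1}^JU_j(t)\Bigr|^2\le C\kappa^2b^2\,\mathcal E .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
By (\ref{actual}), (\ref{step1}), (\ref{step2}) and (\ref{step4}),
$\sum_{t\in\Omega}|y_t-\pi_t|^2\le C\kappa^4b^4\|\nu\|^2$.
Return to the norms $|\cdot|_t$ on both sides:
\[
\sum_{t\in\Omega}|y_t-\pi_t|_t^2\le C\kappa^6b^4\sum_{t\in\Omega'}|y_t-z_t|_t^2 .
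\]
Each date lies in at most six of the sets $\Omega'$. Sum over $e$ and minimize over $z$.
\end{proof}

\subsection{How many trades are needed}

Put $H=\min\{\lfloor M/k\rfloor,\lceil n/2\rceil\}$. The next result shows that the logarithm cannot be avoided, even by randomizing or by saving up trades.

\begin{theorem}\label{lower}
Let $m\ge k$ and let $R_t$ be the identity matrix. Suppose that a possibly randomized online strategy makes at most $mn$ single-instrument trades in total, and that $E\,L(\pi)\le\rho L_k^*$ for every sequence $(y_t)$. Then
\[
\rho\ge\tfrac14\bigl(H^{k/(9m)}-2\bigr).
\]
\end{theorem}

\begin{proof}
Let $p=\lceil8m/k\rceil\le9m/k$ and $q=\lfloor H^{1/p}\rfloor$. If $q<2$ there is nothing to prove, so assume $q\ge2$.

A \emph{cascade} in one instrument consists of $p$ consecutive phases of lengths $1,q,\dots,q^{p-1}$. On the first date of the phase of length $q^l$, that coordinate of $y$ jumps by $\pm q^{-l/2}$, with an independent fair sign. A cascade lasts at most $q^p\le H$ dates.

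Form $H$ disjoint groups of $k$ instruments. On each date $t\le\lceil n/2\rceil$, start a cascade in every instrument of group $t\bmod H$. The sequence $y$ has no other jumps. Cascades in the same instrument do not overlap, and all end by date $n$. There are $N=k\lceil n/2\rceil$ of them.

The position held just before a phase does not depend on the sign of its jump. With probability at least $1/2$, it lies at distance at least $q^{-l/2}$ from the new target. The strategy must then trade that instrument during the phase, or else incur risk at least $q^l\cdot q^{-l}=1$. Risks and trades add over instruments and phases, so
\[
E\,L(\pi)+mn\ge Np/2 .
\]
Since $mn\le2Nm/k\le Np/4$, we get $E\,L(\pi)\ge Np/4$.

A clairvoyant can trade each instrument to its end-of-cascade value on the day the cascade starts. This takes $k$ trades per date. Its expected risk in phase $l$ is at most $q^l\sum_{l'>l}q^{-l'}=1/(q-1)$, and it has no risk outside the cascades. Thus $E\,L_k^*\le Np/(q-1)$. Averaging the assumed inequality over the signs gives $\rho\ge(q-1)/4\ge(H^{1/p}-2)/4$.
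\end{proof}

\begin{corollary}\label{trade}
Let $m\ge38k$. Let $\rho^*$ be the best factor that an online $m$-trade strategy can guarantee against $L_k^*$, over all paths with a constant risk matrix satisfying {\bf B1}. Then
\[
\tfrac14\bigl(H^{k/(9m)}-2\bigr)\le\rho^*\le C\,\tau^{304k/m}.
\]
\end{corollary}

\begin{proof}
The identity matrix satisfies {\bf B1}, so the lower bound is Theorem \ref{lower}. For the upper bound let $J_0=\lfloor m/(38k)\rfloor\ge m/(76k)$ and $b=\lfloor\tau^{1/J_0}\rfloor+1$. Then $J\le J_0$ and $b\le2\tau^{76k/m}$. Apply Theorem \ref{main} with $\kappa=1$.
\end{proof}

For $H\ge2$, the quantities $\log\tau$ and $\log H$ have the same order whenever $n$ or $K$ is bounded by a fixed power of $M/k$. In that range the two exponents agree up to constants, and a bounded factor needs a cap of exactly the order $k\log H$.

\section{Implementing the rule}

The rule uses only the past and present values of $R_t$ and $y_t$, which can be computed by the Fourier method of \cite{Hur01}. The fit at level $0$ is Hurd's optimal $k$-fold trade, applied to the latest move $\Delta y_t$. A fit at a higher level is a sparse least squares problem, solvable by enumerating supports. If the fits are solved only within a factor $\mu$, then (\ref{step1}) and Theorem \ref{main} lose that factor and nothing else changes. Sparse least squares is NP-hard in general \cite{Nat95}, and we make no claim of polynomial running time.

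\subsection{Example: options with idiosyncratic errors}

In \cite{Hur01}, $R_t$ is a sum of three matrices. Two are positive semidefinite and come from the underlier and from recalibration. The third is diagonal, with an idiosyncratic variance $V_t^\alpha$ for each option. Suppose that the stock has positive variance, and that for some $0<\eta\le1$,
\[
V_t^\alpha\ge\eta R_t^{\alpha\alpha}>0\qquad(\alpha\ge2).
\]
Then $|x|_t^2\ge\sum_{\alpha\ge2}V_t^\alpha(x^\alpha)^2$. So $|x|_t=0$ forces the option holdings, and then the stock holding, to vanish. Hence $R_t$ is positive definite. (The proof in \cite{Hur01} appeals to definiteness of the underlier term, which put--call parity can destroy.)

If $S$ contains only options, then
\[
|x_S|_t\le\sum_{\alpha\in S}\sqrt{R_t^{\alpha\alpha}}\,|x^\alpha|\le\sqrt{M/\eta}\;|x|_t .
\]
If $S$ contains the stock, apply this to the complement of $S$ and use the triangle inequality. In both cases {\bf B1} holds with $K=4M/\eta$.

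Take $b=2$. For every horizon, the rule trades $O(k\log(2M/\eta))$ instruments per date. If {\bf B2} holds almost surely with a fixed $\kappa$, then (\ref{var}) gives
\[
\operatorname{Var}(\pi)-V_0\le C\kappa^6\bigl(\operatorname{Var}(z)-V_0\bigr)
\]
for every adapted $k$-trade strategy $z$, where $\operatorname{Var}$ is the variance of the terminal hedging error. No special property of the pricing formula has been used.

Here {\bf B2} concerns a number of dates which does not grow with $n$. Suppose that the matrices $R_t$, divided by the length of a period, are samples of a continuous positive definite function on a fixed time interval. Then $\kappa\to1$ as the periods shorten.

\subsection{Example: repeating the one-period optimum}

Let $R_t$ be the identity and $M=mn$. Divide the instruments into $n$ groups of size $m$, and fix $1<a_1<\dots<a_n<\sqrt2$. Let $y_t$ equal $a_t$ on group $t$ and zero elsewhere.

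The optimal $m$-fold trade removes the $m$ largest errors. By induction, on date $t$ these are the errors in group $t$, so the positions bought earlier are never sold. The excess risk is at least $mn(n-1)/2$. A manager who never trades has excess risk at most $2mn$. Hence the one-period rule satisfies
\[
L(\pi)\ge\frac{n-1}{4}\,L_1^*,
\]
whatever the value of $m$. With the same cap $m=38(1+\lfloor\log_2n\rfloor)$, our rule has $L(\pi)\le CL_1^*$ for every sequence $(y_t)$ in this market.

\subsection{Example: a sudden change in risk}

Some dependence on $\kappa$ is unavoidable. Let $k=1$ and $M=n=4m$. For $t<n$, let $y_t=0$ and let $R_t$ be $1/\kappa$ times the identity. On the last date, let $R_n$ be the identity and let $y_n$ consist of independent fair signs.

A clairvoyant who sets one position on each date has excess risk at most $n^2/\kappa$. An online $m$-trade strategy expects at least $n/2$ errors of size at least one on the last date, and can remove only $m$ of them. Its expected excess risk is at least $m$. It therefore cannot guarantee a factor below $\kappa/(16m)$.

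\section{Conclusions}

Optimality over one period gives no bounded guarantee over many periods. A logarithmic allowance of extra trades, spent on revising earlier ones, gives such a guarantee against every strategy, including those that know the future. The cap holds on every date, and no model for the ideal hedge is needed. Idiosyncratic errors, which Hurd introduced to remove degeneracy from the hedge, also make the required cap independent of the horizon.

The results have limits, which suggest further work:
\begin{itemize}
\item The constants are large and have not been optimized. The theorems describe orders of growth, and we have not tested the rule on data.
\item The fits are computationally hard in general. It would be useful to solve them approximately for the matrices of specific pricing models.
\item When both $n$ and $K$ exceed every fixed power of $M/k$, a gap remains between $\log H$ and $\log\tau$. The best power of $\kappa$ is also open.
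\item The lower bounds use a clairvoyant benchmark and arbitrary paths. Paths generated by one particular pricing formula may need fewer trades.
\end{itemize}

\end{document}
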